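\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Plates with holes and clamped parts]{Derivation of the linearized Kirchhoff model for plates with holes and clamped parts}
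\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friesecke, James and M\"uller showed that elastic plates of thickness $h$ with energy of order $h^\beta$, $2<\beta<4$, are governed by the linear bending energy under a linearized isometry constraint. For $2<\beta<3$ their theorem requires a simply connected mid-surface. We remove this hypothesis and prove $\Gamma$-convergence on every bounded Lipschitz domain for all $2<\beta<4$, also when finitely many parts of the plate are clamped. The main step is a matching result: every $W^{2,2}$ infinitesimal isometry of second order of a planar Lipschitz domain is tangent to a family of exact isometric immersions. The holonomy created by holes and supports is removed by corrections in finitely many thin strips.

\medskip
\noindent\textsc{MSC (2020):} 74K20 (primary), 49J45, 74B20, 53A05

\medskip
\noindent\textsc{Keywords:} dimension reduction, plates, multiply connected domains, isometric immersions, matching property, $\Gamma$-convergence
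\end{abstract}

\maketitle

\section{Introduction}

A thin elastic sheet is much easier to bend than to stretch. When its deflection is small compared with its diameter but large compared with its thickness, the bending energy can be linearized, while stretching survives as a nonlinear constraint. To justify this model, one has to show that every deflection obeying the constraint can be realized with negligible stretching. For a sheet with holes, or one that is held at several places, this is a global question: the bent sheet must close up around each hole and fit each support.

\subsection*{The hierarchy of plate models}
Let $S\subset\R^2$ be a bounded Lipschitz domain. The two-dimensional model for a plate with mid-surface $S$ and thickness $h\to0$ depends on the order $h^\beta$ of its elastic energy per unit volume. The case $\beta=0$ gives membranes \cite{LR95}, the range $0<\beta<\frac53$ was treated in \cite{CM08}, and $\beta=2$ gives Kirchhoff's theory \cite{FJM02}. Friesecke, James and M\"uller \cite{FJM06} obtained von K\'arm\'an's theory for $\beta=4$ and its linearization for $\beta>4$. In the range $2<\beta<4$, the deflection is $\e v$ with $\e=h^{\beta/2-1}$, the in-plane displacement is $\e^2u$, and they found the energy
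\begin{equation}\label{eq:limit}
\frac1{24}\int_S Q_2(\nabla^2v)\,dx
\end{equation}
with a quadratic form $Q_2$, subject to
\begin{equation}\label{eq:constraint}
2\sym\nabla u+\nabla v\otimes\nabla v=0\quad\text{in }S.
\end{equation}
Their compactness theorem and lower bound hold for every $S$. For $2<\beta<3$, their upper bound assumes that $S$ is simply connected. To our knowledge, the limit for multiply connected plates in this range has remained open.

Boundary conditions are known to affect the hierarchy. Clamping the entire boundary leads to a relaxed F\"oppl theory for $0<\beta<4$ \cite{CMM06}. Partially clamped plates were studied in the von K\'arm\'an regime in \cite{LM09}.

\subsection*{Matching of infinitesimal isometries}
Equation \eqref{eq:constraint} says that $x\mapsto(x+\e^2u,\e v)$ is an isometry up to terms of order $\e^4$. A recovery sequence can only afford a membrane strain of size $o(\e^{\beta/(\beta-2)})$, and this exponent tends to infinity as $\beta\to2$. One therefore has to pass from infinitesimal isometries to isometries of arbitrarily high order, or to exact ones. Such matching properties are known for certain elliptic surfaces \cite{LMP11} and for developable surfaces without flat points \cite{HLP13}. Their role in shell theory is discussed in \cite{LP13}.

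On a simply connected planar domain, \cite{FJM06} constructs, for Lipschitz $v$, an exact isometry with vertical component $\e v$. On an annulus this map need not close up, even if \eqref{eq:constraint} has a smooth solution. In Example~\ref{ex:cone} it leaves a gap of order $\e^4$, and a strain of that size is not negligible for $\beta\le\frac83$. This raises the possibility that holes produce further constraints, and further plate models, as $\beta$ decreases to $2$.

\subsection*{Contributions of this paper}
We prove that no further models occur. Let $\omega\subset S$ be a finite, possibly empty, union of Lipschitz domains on which the plate is clamped, and set
\begin{equation}\label{eq:A}
\Acal_\omega:=\big\{v\in W^{2,2}(S):\ \text{\eqref{eq:constraint} holds for some }u\in W^{1,2}(S;\R^2),\ (u,v)=0\text{ on }\omega\big\}.
\end{equation}
Theorem~\ref{th:main} states that the $\Gamma$-limit is \eqref{eq:limit} on $\Acal_\omega$, for every bounded Lipschitz domain $S$ and every $2<\beta<4$. The new part is the recovery sequence. It rests on Proposition~\ref{prop:matching}, according to which $v\in\Acal_\omega$ if and only if there are exact isometric immersions, equal to the identity on $\omega$, of the form
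\[
y_\e(x)=(x,\e v(x))+o(\e)\quad\text{in }W^{2,2}(S;\R^3).
\]

The proof uses the straight rulings of the graph of $v$. We first cut $S$ along a maximal family of suitably regular rulings, chosen so that no piece comes loose. On the cut domain, $\e\nabla^2v$ is the second fundamental form of a single-valued isometric immersion, although this domain may still have holes (Lemma~\ref{le:tree}). The two sides of a cut then differ by a rigid motion. We magnify its out-of-plane part by $\e^{-1}$ and its in-plane part by $\e^{-2}$, and \eqref{eq:constraint} implies that the magnified mismatch still tends to zero. Finally, an anisotropic blow-up at the cut turns the tangent planes of $v$ into a parabola. Near this parabola all six components of the mismatch can be adjusted, with curvature bounded by $C\e$ however thin the strip is (Lemma~\ref{le:strip}).

The closest earlier technique is due to Hornung \cite{Hor11a,Hor11b}. To approximate a fixed isometric immersion by smooth ones, he modifies it between two rulings and restores the frames at the ends by a finite-dimensional perturbation. Here no immersion is given in advance, and the correction has to work as $\e\to0$, where the map from curvatures to end frames degenerates. We also use the fact that tree-like curves have trivial development, which goes back to Chen \cite{Che58} and Hambly and Lyons \cite{HL10}. We prove the version that we need directly.

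Section~\ref{sec:iso} contains the geometric results, and Section~\ref{sec:plates} applies them to three-dimensional elasticity.

\subsection{Notation}
We write $x,z$ for points of $\R^2$ and $\iota(x):=(x,0)\in\R^3$. An \emph{isometric immersion} is a map $y\in W^{2,2}(S;\R^3)$ with $\nabla y^T\nabla y=\Id$. The three-dimensional space of real affine functions on $\R^2$ is denoted by $\Aff$ and carries a fixed norm. A \emph{curve} in $\Aff$ is absolutely continuous and defined on a compact interval, while a \emph{path} in $S$ is always polygonal. A rigid motion $g\in SE(3)$ with rotation $R$ and translation $p$ is identified with the matrix $\left(\begin{smallmatrix}R&p\\0&1\end{smallmatrix}\right)$, and $\mathfrak{se}(3)$ is the Lie algebra of $SE(3)$. Constants $C$ may change from one occurrence to the next.

\section{Infinitesimal and exact isometries of planar domains}\label{sec:iso}

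Applying $\operatorname{curl}\operatorname{curl}$ to \eqref{eq:constraint} gives $\det\nabla^2v=0$. We use the following theorem of Pakzad \cite{Pak04}, which extends a result of Kirchheim \cite{Kir03}; see also \cite{FJM06}.
\begin{itemize}
\item[(D)] If $v\in W^{2,2}(S)$ and $\det\nabla^2v=0$ a.e., then $v\in C^1(S)$. For each $x\in S$, the gradient $\nabla v$ is constant either near $x$ or on a segment through $x$ with both ends on $\partial S$.
\end{itemize}
Fix such a function $v$, and let $\Sigma$ be the set of points near which $\nabla v$ is not constant. A \emph{ruling} is an open segment in $S$ with both ends on $\partial S$ that meets $\Sigma$ and on which $\nabla v$ is constant. We record the tangent planes of $v$ by the continuous map $a\in W^{1,2}(S;\Aff)$,
\begin{equation}\label{eq:a}
a_x(z):=v(x)+\nabla v(x)\cdot(z-x),\qquad \partial_ja_x(z)=\nabla^2v(x)e_j\cdot(z-x).
\end{equation}
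This map is constant on every segment on which $\nabla v$ is constant. The next lemma is known (compare \cite{Pak04,Hor11a}), and we include its proof to set up coordinates.

\begin{lemma}[Rulings and charts]\label{le:chart}
Rulings are contained in $\Sigma$, and distinct rulings are disjoint. Moreover, every point of $\Sigma$ is the origin of Cartesian coordinates with the following property. There are $r_0>0$, an open interval $I\ni0$, a Lipschitz function $m$ and $\kappa\in L^2(I)$ such that $\Psi(s,t):=(s,t+sm(t))$ is a bi-Lipschitz map from $(-r_0,r_0)\times I$ onto a neighborhood of the origin in $S$, and
\begin{equation}\label{eq:chart}
a_{\Psi(s,t)}=c(t),\qquad c'(t)=\kappa(t)\,\ell_t,\qquad \ell_t(x):=x_2-t-m(t)x_1,
\end{equation}
with $c\in W^{1,2}(I;\Aff)$. The function $\kappa$ vanishes outside $Z:=\{t\in I:(0,t)\in\Sigma\}$. For $t\in Z$, the ruling through $(0,t)$ has the form
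\[
L_t=\{(s,t+sm(t)):s_-(t)<s<s_+(t)\}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a ruling and $x\in L\cap\Sigma$. There are $x_k\in\Sigma$ with $x_k\to x$ and $\nabla v(x_k)\ne\nabla v(x)$. Otherwise, all other level sets of $\nabla v$ would be open and closed in a disk around $x$, and $\nabla v$ would be constant there. Rulings through $x_k$ do not meet $L$, so their directions converge to that of $L$, and they accumulate at each point of $L$. Hence $L\subset\Sigma$. The same argument shows that only one ruling passes through $x$, so distinct rulings are disjoint.

Now let $0\in\Sigma$, with its ruling on the $x_1$-axis, and let $[-2r_0,2r_0]^2\subset S$. If $x\in\Sigma$, $|x_1|\le r_0$ and $|x_2|\le r_0/4$, then the slope of the ruling through $x$ is at most $|x_2|/r_0$ in modulus, by disjointness. So this ruling crosses the square from left to right, and it meets the $x_2$-axis within distance $2|x_2|$ of the origin. Let $m(t)$ be the slope at $(0,t)\in\Sigma$ for $|t|\le r_0/4$. Disjointness gives $|m(t)-m(t')|\le|t-t'|/(2r_0)$. Extend $m$ to a bounded function on $\R$ with the same Lipschitz constant. Then $\Psi$ is a bi-Lipschitz map of $(-r_0,r_0)\times\R$ onto itself.

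Take $I=(-r_0/12,r_0/12)$. If $t\in I$ and $\Psi(s,t)\in\Sigma$, then the ruling through this point contains some $(0,t')$ with $|t'|\le r_0/4$, and injectivity of $\Psi$ gives $t'=t$. Thus each segment $\Psi(\cdot,t)$ either lies in a ruling or avoids $\Sigma$. In both cases $a$ is constant on it, which defines $c\in W^{1,2}(I;\Aff)$. By \eqref{eq:a} and the chain rule, the affine function $c'(t)$ vanishes at $\Psi(s,t)$ for a.e.\ $(s,t)$. It is therefore a multiple of $\ell_t$.
\end{proof}

The coordinate $t$ is Lipschitz and monotone along every segment in a chart, because its level sets are convex. Consequently, $a\circ\gamma$ is absolutely continuous for every path $\gamma$ in $S$. Next, we single out the rulings along which we shall cut.

\begin{definition}[Regular rulings]
A ruling is \emph{regular} if it equals $L_{t_0}$ in some chart, where
\begin{itemize}
\item[(R1)] $t_0$ is a density point of $Z$, a point of differentiability of $m$, and a Lebesgue point of $\kappa$ with $\kappa(t_0)\ne0$;
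\item[(R2)] $1+sm'(t_0)>0$ for all $s$ in the closed interval $[s_-(t_0),s_+(t_0)]$;
\item[(R3)] the functions $s_\pm\colon Z\to\R$ are continuous at $t_0$.
\end{itemize}
\end{definition}

\begin{lemma}[Almost all rulings are regular]\label{le:regular}
In each chart, (R1)--(R3) hold at a.e.\ $t_0$ with $\kappa(t_0)\ne0$.
\end{lemma}

\begin{proof}
For (R1) this is clear. Since $S$ is open, $s_+$ and $-s_-$ are lower semicontinuous, and $Z_s:=\{t\in Z:s_-(t)<s<s_+(t)\}$ is relatively open in $Z$. The function $\psi_s(t):=t+sm(t)$ is strictly increasing on $Z_s$, as rulings do not cross. If $t$ satisfies (R1), it follows that the affine function $s\mapsto1+sm'(t)$ is non-negative, and hence positive, on $(s_-(t),s_+(t))$.

For a.e.\ $s$, the function $\partial_2v(s,\cdot)$ is locally absolutely continuous, and $\partial_2v(s,\psi_s(t))=\partial_2v(0,t)$ on $Z_s$. Preimages of null sets under $\psi_s$ are null in $\{\psi_s'>0\}$. So we may differentiate and obtain $\partial_{22}v(s,\psi_s(t))\,\psi_s'(t)=\kappa(t)$ a.e.\ in $Z_s\cap\{\kappa\ne0\}$. The area formula and Fubini's theorem give
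\[
\int_{\{\kappa\ne0\}}\kappa(t)^2\int_{s_-(t)}^{s_+(t)}\frac{ds}{1+sm'(t)}\,dt\le\int_S|\partial_{22}v|^2\,dx<\infty.
\]
The inner integral is infinite if its denominator vanishes at an endpoint. This proves (R2) a.e.

Let $t_0$ satisfy (R1) and (R2), and let $p\in\partial S$ be the right endpoint of $L_{t_0}$. By the exterior cone property, there is a segment $[p,p']\subset\R^2\setminus S$ with $\ell_{t_0}(p')\ne0$. Furthermore,
\[
\ell_t(p)=-(t-t_0)\big(1+s_+(t_0)m'(t_0)\big)+o(t-t_0).
\]
For $t$ on one side of $t_0$, the line $\{\ell_t=0\}$ thus meets $[p,p']$ in a point that tends to $p$ as $t\to t_0$. Hence at least one of the two one-sided upper limits of $s_+$ at $t_0$ is at most $s_+(t_0)$.

By a classical observation of W.~H.~Young, these two limits agree outside a countable set. Indeed, if a rational number $q$ lies strictly between them, then $t_0$ is an endpoint of a complementary interval of the closure of $\{s_+>q\}$. Together with lower semicontinuity, this proves (R3) for $s_+$. The argument for $s_-$ is the same.
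\end{proof}

We build isometric immersions by composing infinitesimal rotations about lines in the plane. To $f(x)=b\cdot x+d$ in $\Aff$ we assign
\[
\hat f:=\begin{pmatrix}0&-b&0\\ b^T&0&d\\0&0&0\end{pmatrix}\in\mathfrak{se}(3).
\]
Then $\mathfrak{se}(3)=\mathfrak p\oplus\mathfrak k$, where $\mathfrak p=\{\hat f:f\in\Aff\}$ and $\mathfrak k$ consists of the infinitesimal rigid motions of the plane. The commutator $[\hat f_1,\hat f_2]$ is the element of $\mathfrak k$ given by the vector field $f_1\nabla f_2-f_2\nabla f_1$. The pairs $(1,x_1)$, $(1,x_2)$, $(x_1,x_2)$ yield a basis of $\mathfrak k$, so
\begin{equation}\label{eq:bracket}
\text{the commutator induces an isomorphism }\Lambda^2\Aff\to\mathfrak k.
\end{equation}

The \emph{development} of a curve $c\colon[t_1,t_2]\to\Aff$ is $\Phi_\e(c):=G(t_2)\in SE(3)$, where
\begin{equation}\label{eq:ode}
G'=\e\,G\,\hat c',\qquad G(t_1)=\Id,\qquad 0<\e\le1.
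\end{equation}
It is invariant under non-decreasing reparametrization, multiplicative under concatenation, and inverted by reversal. We also set
\begin{equation}\label{eq:E}
\begin{split}
E(c)&:=\int\hat c'\,dt+\frac12\iint_{t<t'}[\hat c'(t),\hat c'(t')]\,dt\,dt'\\
&\phantom{:}=\hat c(t_2)-\hat c(t_1)-\frac12[\hat c(t_1),\hat c(t_2)]+\frac12\int[\hat c,\hat c']\,dt.
\end{split}
\end{equation}
Let $D_\e$ be the linear map that multiplies $\mathfrak p$ by $\e^{-1}$ and $\mathfrak k$ by $\e^{-2}$. Iterating \eqref{eq:ode} gives
\[
\Phi_\e(c)=\Id+\e\int\hat c'\,dt+\e^2\iint_{t<t'}\hat c'(t)\hat c'(t')\,dt\,dt'+O(\e^3\lambda^3)
\]
for curves of length $\lambda\le\Lambda$. With constants depending only on $\Lambda$, we deduce
\begin{gather}
|\Phi_\e(c)-\Id|\le C\lambda^2\quad\text{if $c$ is closed},\label{eq:closed}\\
D_\e\log\Phi_\e(c)=E(c)+O(\e)\quad\text{as }\e\to0.\label{eq:log}
\end{gather}

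\begin{definition}[Rollings]
Let $U\subset\R^2$ be open and $A\in L^2_{\rm loc}(U;\R^{2\times2}_{\rm sym})$. A continuous map $g\colon U\to SE(3)$ of class $W^{1,2}_{\rm loc}$ is a \emph{rolling with curvature $A$} if
\[
\partial_jg(x)=g(x)\hat f_{j,x}\quad\text{a.e.},\qquad f_{j,x}(z):=A(x)e_j\cdot(z-x),\quad j=1,2.
\]
\end{definition}

Multiplication on the left by a fixed rigid motion preserves this property. Let $R$ be the rotation part of a rolling $g$. Since $f_{j,x}(x)=0$, the map $y(x):=g(x)\iota(x)$ satisfies
\begin{equation}\label{eq:y}
\partial_jy=Re_j,\qquad\partial_{jk}y=A_{jk}\,Re_3.
\end{equation}
In a chart, the solution of \eqref{eq:ode}, viewed as a function of the coordinate $t$, is a rolling with curvature $\e\nabla^2v$, by \eqref{eq:a} and \eqref{eq:chart}. So the only obstruction to matching is holonomy. The constraint \eqref{eq:constraint} removes its leading part.

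\begin{lemma}[Periods]\label{le:period}
If $v\in\Acal_\omega$, there is a continuous map $K\colon S\to\mathfrak k$ that vanishes on $\omega$ and satisfies
\begin{equation}\label{eq:K}
\frac12\int_\gamma[\hat a,d\hat a]=K_{x'}-K_x
\end{equation}
for every path $\gamma$ in $S$ from $x$ to $x'$.
\end{lemma}

\begin{proof}
Let $u$ be as in \eqref{eq:A}. Differentiating \eqref{eq:constraint} and permuting the indices gives $\partial_{jk}u=-\partial_{jk}v\,\nabla v\in L^2_{\rm loc}$. Define the affine vector field
\[
K_x(z):=u(x)+\nabla u(x)(z-x)+\tfrac12a_x(z)\nabla v(x).
\]
Its gradient in $z$ is skew-symmetric by \eqref{eq:constraint}, so $K_x\in\mathfrak k$. By \eqref{eq:a},
\[
\partial_jK=-\partial_ja\,\nabla v+\tfrac12\partial_ja\,\nabla v+\tfrac12a\,\nabla\partial_jv=\tfrac12[\hat a,\partial_j\hat a].
\]
Hence $K$ is locally constant outside $\Sigma$, and in a chart it equals $\frac12\int_0^t[\hat c,\hat c']$ up to a constant. This gives continuity and \eqref{eq:K}.
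\end{proof}

\begin{example}[Cones over an annulus]\label{ex:cone}
Let $S=\{1<|x|<2\}$ and $v=r\phi(\theta)$ in polar coordinates, with $\phi$ smooth and periodic. Then $\det\nabla^2v=0$, but \eqref{eq:constraint} is solvable if and only if $\int_0^{2\pi}(\phi^2-\phi'^2)\,d\theta=0$. On the slit annulus, an isometric immersion with vertical component $\e v$ is a cone over a unit speed spherical curve of height $\e\phi$. The longitude of this curve changes by
\[
\int_0^{2\pi}\frac{\sqrt{1-\e^2\phi^2-\e^2\phi'^2}}{1-\e^2\phi^2}\,d\theta.
\]
For $\phi=\sqrt{3/2}+\cos2\theta$ we have $v\in\Acal_\emptyset$, and the integral equals $2\pi-\frac{45\pi}{32}\e^4+O(\e^6)$. So for small $\e$, no isometric immersion of $S$ has vertical component $\e v$.
\end{example}

The following lemma absorbs such higher-order errors near a single ruling.

\begin{lemma}[Correction in a thin strip]\label{le:strip}
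Let $L=L_{t_0}$ be a regular ruling. There is a constant $C_L$ such that for every neighborhood $N$ of $\overline L$ in $\R^2$ there exists $\delta>0$ with $t_0\pm\delta\in Z$ and the following properties. Here $L^\pm:=L_{t_0\pm\delta}$, and $P$ is the component of $S\setminus(L^-\cup L^+)$ that contains $L$.
\begin{itemize}
\item[(i)] $P\cup L^-\cup L^+\subset N$.
\item[(ii)] Let $\tilde c$ be a curve in $\Aff$ with $E(\tilde c)=E(c|_{[t_0-\delta,t_0+\delta]})$. For all small $\e$, there is a rolling $g$ on an open set containing $P\cup L^-\cup L^+$, with curvature bounded by $C_L\e$, such that $g=\Id$ on $L^-$ and $g=\Phi_\e(\tilde c)$ on $L^+$.
\end{itemize}
\end{lemma}

\begin{proof}
As $t_0$ is a density point of $Z$, there are arbitrarily small $\delta$ with $t_0\pm\delta\in Z$. We show that all sufficiently small such $\delta$ have the two properties.

\smallskip
\textit{Step 1: Localization.} We may assume that $N$ is open and convex. By (R3), the endpoints of $L^\pm$ converge to those of $L$. Since $\partial S$ is locally a graph, the two left endpoints are joined by an arc of $\partial S$ whose diameter tends to zero, and so are the two right endpoints. These arcs and $L^\pm$ form a loop in $N$ that does not meet $P$. The vertical ray going upwards from $(0,t_0)$ meets this loop exactly once, and transversally. The winding number of the loop is therefore $\pm1$ on $P$. It is zero outside $N$, which proves (i).

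\smallskip
\textit{Step 2: Anisotropic blow-up.} Put $\kappa_0:=\kappa(t_0)$, $\ell:=\ell_{t_0}$ and $w(x):=1+m'(t_0)x_1$. The functions $\ell,w,x_1$ are a basis of $\Aff$, so
\[
T_\delta\,p:=\kappa_0\delta\,(p_1\ell-\delta p_2w-\delta p_3x_1)
\]
defines an isomorphism $T_\delta\colon\R^3\to\Aff$. For $k\in L^1(-1,1)$ and $n\in L^\infty(-1,1)$, let $b=b_{k,n}$ be a primitive of $r\mapsto k(r)\,(1,r,n(r))$, and set
\[
\Ecal(k,n):=\Big(\int_{-1}^1b'\,dr,\ \iint_{r<r'}b'(r)\times b'(r')\,dr\,dr'\Big)\in\R^6.
\]
The map $\Ecal$ is continuous. By \eqref{eq:bracket}, there is an isomorphism $\tilde T_\delta\colon\R^6\to\mathfrak{se}(3)$ with $E(T_\delta b_{k,n})=\tilde T_\delta\Ecal(k,n)$ for all $k,n$.

According to \eqref{eq:chart}, the curve $r\mapsto c(t_0+\delta r)$ equals $T_\delta b_{k_\delta,n_\delta}$ up to a constant, where
\[
k_\delta(r)=\frac{\kappa(t_0+\delta r)}{\kappa_0},\qquad n_\delta(r)=\frac{m(t_0+\delta r)-m(t_0)}{\delta}-rm'(t_0).
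\]
By (R1), $k_\delta\to1$ in $L^1$ and $n_\delta\to0$ uniformly. The blow-up is thus the parabola $b(r)=(r,r^2/2,0)$.

\smallskip
\textit{Step 3: A six-parameter family.} Let $\bar n_\delta$ be the affine function that agrees with $n_\delta$ at $\pm1$, and $\bar n_0:=0$. For $\xi\in\R^6$ define
\[
k^\xi:=1+\xi_1+\xi_2r+\xi_3r^2,\qquad n^\xi_\delta:=\bar n_\delta+(1-r^2)(\xi_4+\xi_5r+\xi_6r^2),
\]
and $F(\xi):=\Ecal(k^\xi,n_0^\xi)-\Ecal(1,0)$. We claim that $DF(0)$ is invertible. The variation of the double integral in $\Ecal$ is $\int(2b(r)-b(1)-b(-1))\times\dot b'(r)\,dr$. At the parabola we have $\dot b'=(\dot k,r\dot k,\dot n)$, so the variation of $\Ecal$ is
\[
\int_{-1}^1\big(\dot k,\ r\dot k,\ \dot n,\ (r^2-1)\dot n,\ -2r\dot n,\ (r^2+1)\dot k\big)\,dr.
\]
If it vanishes, then $\dot k$ and $\dot n$ are orthogonal to all polynomials of degree at most two. Since $\dot k$ and $\dot n/(1-r^2)$ are such polynomials, both are zero. This proves the claim.

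By (R2), there are a bounded open interval $J\supset[s_-(t_0),s_+(t_0)]$ and $w_0>0$ with $w\ge2w_0$ on $J\times\R$. Fix a closed ball $B\subset\R^6$ around $0$ so small that $F|_B$ is a diffeomorphism onto its image and that, for all small $\delta$,
\begin{equation}\label{eq:foliate}
w(x)+(n^\xi_\delta)'(r)\,x_1\ge w_0\quad\text{for }x\in J\times\R,\ |r|\le1,\ \xi\in B.
\end{equation}
Write $c^\xi:=T_\delta b_{k^\xi,n_\delta^\xi}$. By \eqref{eq:log} and the assumption on $\tilde c$, the continuous maps
\[
\xi\mapsto\tilde T_\delta^{-1}D_\e\big(\log\Phi_\e(c^\xi)-\log\Phi_\e(\tilde c)\big)
\]
converge uniformly on $B$ to $\Ecal(k^\xi,n_\delta^\xi)-\Ecal(k_\delta,n_\delta)$ as $\e\to0$. This limit does not depend on $\tilde c$, and it converges uniformly to $F$ as $\delta\to0$. The Brouwer degree of $F$ on $B$ at $0$ is $\pm1$. For each small $\delta$ and all sufficiently small $\e$, we therefore find $\xi\in B$ with
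\begin{equation}\label{eq:hit}
\Phi_\e(c^\xi)=\Phi_\e(\tilde c).
\end{equation}

\smallskip
\textit{Step 4: The rolling.} For this $\xi$, write $k=k^\xi$, $n=n^\xi_\delta$ and $f_r:=\ell-\delta(rw+n(r)x_1)\in\Aff$. Then $(c^\xi)'(r)=\kappa_0\delta k(r)f_r$ and $f_{\pm1}=\ell_{t_0\pm\delta}$. By \eqref{eq:foliate}, $\partial_rf_r\le-\delta w_0$ on $J\times\R$. Define $\varrho\colon J\times\R\to[-1,1]$ by $\varrho=1$ where $f_1\ge0$, by $\varrho=-1$ where $f_{-1}\le0$, and by $f_{\varrho(x)}(x)=0$ in between. This function is Lipschitz, and in the middle region
\[
\nabla\varrho=\frac{\nabla f_r}{\delta\,(w+n'(r)x_1)},\qquad r=\varrho(x).
\]
Let $G$ solve \eqref{eq:ode} for $c^\xi$. As $f_r(z)=\nabla f_r\cdot(z-x)$ in that region, $g:=G\circ\varrho$ is a rolling on $J\times\R$. Its curvature is
\[
\e\,\kappa_0k(r)\,\frac{\nabla f_r\otimes\nabla f_r}{w+n'(r)x_1}
\]
in the middle region and zero elsewhere. This is at most $C_L\e$, with $C_L$ independent of $\delta$ and $\xi$. By Step~1, $J\times\R$ contains $P\cup L^-\cup L^+$ for small $\delta$. Finally, $\varrho=\pm1$ on $L^\pm$, so \eqref{eq:hit} gives (ii).
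\end{proof}

It remains to choose the cuts. Let $v\in\Acal_\omega$. If $(u,v)$ and an affine pair $(u_0,v_0)$ both satisfy \eqref{eq:constraint}, then so does
\begin{equation}\label{eq:affine}
\big(u-u_0+(v-v_0)\nabla v_0,\ v-v_0\big).
\end{equation}
Taking $u_0=-\frac12v_0\nabla v_0$ shows that $\Acal_\emptyset$ is invariant under the addition of affine functions. We define the \emph{anchor} $O$ as follows. If $\omega\ne\emptyset$, then $O:=\omega$. If $\omega=\emptyset$, then $O$ is a single point of $S$, and we subtract an affine function from $v$ and a constant from $K$. In both cases we arrange that
\begin{equation}\label{eq:anchor}
a=0\quad\text{and}\quad K=0\quad\text{on }O.
\end{equation}
At most one ruling meets $O$.

Finitely many rulings in an open connected set $U\subset S$ have a connected \emph{dual graph}. Its vertices are the components of their complement in $U$, and each ruling is an edge joining the components on its two sides. For $U=S$, the cycle rank of this graph is at most the number of holes of $S$. Indeed, every cycle is traced by a closed path, and the intersection numbers of that path with the rulings depend only on its homology class.

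Consider families of distinct regular rulings $L_1,\dots,L_M$, $M\ge0$, that are disjoint from $O$ and for which every component of
\[
S':=S\setminus(L_1\cup\dots\cup L_M)
\]
meets $O$. The number of vertices of the dual graph is then at most the number of components of $O$, so $M$ is bounded. We fix such a family with $M$ maximal.

\begin{lemma}[No holonomy on the cut domain]\label{le:tree}
If $\gamma$ is a path in $S'$ with both endpoints in $O$, then $\Phi_\e(a\circ\gamma)=\Id$ for all $0<\e\le1$.
\end{lemma}

\begin{proof}
Let $\gamma$ consist of $q$ segments, and let $U$ be the component of $S'$ containing it. The curve $a\circ\gamma$ is closed by \eqref{eq:anchor}. Denote its length by $\Lambda$, and fix $\eta>0$.

By Lemma~\ref{le:regular}, every part of $\gamma$ on which $a$ is not constant meets infinitely many regular rulings. So there is a finite set $\Lcal$ of regular rulings that meet $\gamma$, avoid $O$ and the vertices of $\gamma$, and divide $a\circ\gamma$ into arcs of length at most $\eta$. These rulings lie in $U$, and $\gamma$ crosses them transversally.

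By maximality of $M$, each $L\in\Lcal$ splits $U$ into two components, one of which misses $O$. Hence the dual graph of $\Lcal$ in $U$ is a tree, the set $O\cap U$ lies in one vertex, and $\gamma$ induces a closed walk from that vertex. A segment of $\gamma$ crosses each ruling at most once, so it visits each vertex of the tree at most once. The arcs of $a\circ\gamma$ that belong to a given vertex thus have total length at most $q\eta$.

Unless the walk is trivial, it enters some vertex and leaves it at the next step through the same edge. Since $a$ is constant on the corresponding ruling, the part of the curve between these two crossings is closed. Its length $\lambda$ is at most $q\eta$. Deleting this part shortens the walk, and by \eqref{eq:closed} it changes the development by at most $C\lambda^2$, where $C$ depends only on $\Lambda$.

We repeat this operation. Each deleted loop consists of arcs belonging to a single vertex, and so does the closed curve left at the end. Their lengths add up to $\Lambda$, so
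\[
|\Phi_\e(a\circ\gamma)-\Id|\le Cq\eta\Lambda.
\]
Now let $\eta\to0$.
\end{proof}

\begin{proposition}[Matching property]\label{prop:matching}
A function $v\in W^{2,2}(S)$ belongs to $\Acal_\omega$ if and only if there are isometric immersions $y_\e$, $\e>0$, such that $y_\e=\iota$ on $\omega$ and
\begin{equation}\label{eq:match}
w_\e:=\frac{y_\e-\iota}{\e}\to v\,e_3\quad\text{in }W^{2,2}(S;\R^3)\text{ as }\e\to0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that such $y_\e$ exist, and let $\e u_\e$ be the horizontal part of $w_\e$. Then
\[
2\sym\nabla u_\e=-\nabla w_\e^T\nabla w_\e\to-\nabla v\otimes\nabla v\quad\text{in }L^2,
\]
and $u_\e=0$ on $\omega$. Korn's inequality yields $v\in\Acal_\omega$.

Conversely, let $v\in\Acal_\omega$. We may assume \eqref{eq:anchor}, because a subtracted affine function $v_0$ is restored by composing $y_\e$ with $\exp(\e\hat v_0)$.

\smallskip
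\textit{Step 1: The cut domain.} For $x\in S'$, set $g_\e(x):=\Phi_\e(a\circ\gamma)$, where $\gamma$ is a path in $S'$ from $O$ to $x$. Such a path exists, and by Lemma~\ref{le:tree} its choice does not matter. In a chart, $g_\e$ is locally a fixed rigid motion times the solution of \eqref{eq:ode}, and outside $\Sigma$ it is locally constant. So $g_\e$ is a rolling on $S'$ with curvature $\e\nabla^2v$. It is constant on rulings and equals $\Id$ on $O$.

\smallskip
\textit{Step 2: Disjoint strips.} Let $N_i$ be the $\sigma$-neighborhood of $\overline{L_i}$, and let $L_i^\pm$ and $P_i$ be given by Lemma~\ref{le:strip}. For small $\sigma$, the set $N_i$ contains no component of $O$ and none of $L_j$, $L_j^\pm$ with $j\ne i$. A connected subset of $S$ that misses $L_i^\pm$ and is not contained in $N_i$ also misses $P_i$. We apply this first to the components of $O$ and to $L_j^\pm$, and then to $P_j$. It follows that the sets $P_i\cup L_i^-\cup L_i^+$ are disjoint from each other and from $O$, and that $L_i^\pm\subset S'$.

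\smallskip
\textit{Step 3: Closing the cuts.} Fix $i$ and work in the chart of $L_i$. Take paths $\gamma^\pm$ in $S'$ from $O$ to $x^\pm:=(0,t_0\pm\delta)\in L_i^\pm$. Let $\tilde c$ be the reverse of $a\circ\gamma^-$ followed by $a\circ\gamma^+$. This is a curve by \eqref{eq:anchor}, and
\[
\Phi_\e(\tilde c)=g_\e(x^-)^{-1}g_\e(x^+).
\]
The curves $\tilde c$ and $c|_{[t_0-\delta,t_0+\delta]}$ have the same endpoints. By \eqref{eq:K} and \eqref{eq:anchor}, the last term in \eqref{eq:E} equals $K_{x^+}-K_{x^-}$ for both. So they have the same value of $E$, and Lemma~\ref{le:strip}\,(ii) provides a rolling $g^i_\e$ for small $\e$.

We replace $g_\e$ by $g_\e(x^-)g^i_\e$ on $P_i$, for each $i$. The two maps agree on $L_i^-\cup L_i^+$, which contains $S\cap\partial P_i$. The result is therefore a rolling on all of $S$. Its curvature $\e A_\e$ satisfies $A_\e=\nabla^2v$ outside $\bigcup_iP_i$ and $|A_\e|\le C_{L_i}$ in $P_i$. By \eqref{eq:y}, it defines an isometric immersion $y_\e$ with $y_\e=\iota$ on $O$ and
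\begin{equation}\label{eq:hess}
\partial_{jk}w_\e=(A_\e)_{jk}\,\nu_\e,\qquad\nu_\e:=\partial_1y_\e\times\partial_2y_\e.
\end{equation}

\smallskip
\textit{Step 4: Convergence.} The constants $C_{L_i}$ do not depend on $\sigma$, and $|P_i|\le C\sigma$. Letting $\sigma=\sigma(\e)$ tend to zero slowly enough, we obtain $A_\e\to\nabla^2v$ in $L^2(S)$. On a small fixed disk $B_0$ centered in $O$, the map $g_\e$ is unchanged and equals $\Id+\e\hat a+O(\e^2)$. Hence $w_\e\to ve_3$ uniformly on $B_0$. We now use the Poincar\'e inequality
\[
\|w\|_{W^{2,2}(S)}\le C\big(\|\nabla^2w\|_{L^2(S)}+\|w\|_{L^2(B_0)}\big).
\]
It shows that $w_\e$ is bounded in $W^{2,2}$, so the unit vectors $\nu_\e$ converge to $e_3$ in $L^2$. Then \eqref{eq:hess} and the same inequality give \eqref{eq:match}.
\end{proof}

\section{Thin plates between the Kirchhoff and von K\'arm\'an regimes}\label{sec:plates}

Let $W\colon\R^{3\times3}\to[0,\infty]$ be a Borel function that is of class $C^2$ near $SO(3)$ and satisfies
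\[
W(RF)=W(F),\qquad W(\Id)=0,\qquad W(F)\ge c_0\dist^2(F,SO(3))
\]
for all $R\in SO(3)$, $F\in\R^{3\times3}$ and some $c_0>0$. We set $Q_3(F):=D^2W(\Id)[F,F]$ and $Q_2(A):=\min_{d\in\R^3}Q_3(A^*+d\otimes e_3)$, where $A^*$ is the matrix $A\in\R^{2\times2}$ padded with zeros.

Fix $2<\beta<4$ and put $\e:=h^{\beta/2-1}$, so that $h^\beta=h^2\e^2$. On the rescaled plate $\Omega:=S\times(-\frac12,\frac12)$ we consider
\[
\Ical_h(y):=\frac1{h^\beta}\int_\Omega W(\nabla_hy)\,dx\,dx_3,\qquad\nabla_hy:=(\partial_1y\,|\,\partial_2y\,|\,h^{-1}\partial_3y),
\]
for $y\in W^{1,2}(\Omega;\R^3)$ with $y(x,x_3)=(x,hx_3)$ whenever $x\in\omega$. For all other $y$ we set $\Ical_h(y):=\infty$. With $\bar y$ the average of $y$ over $x_3$, we write $y_h\to v$ if
\begin{equation}\label{eq:conv}
\frac{\bar y_h-\iota}{\e}\to v\,e_3\quad\text{in }W^{1,2}(S;\R^3)\text{ as }h\to0.
\end{equation}

\begin{theorem}\label{th:main}
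Let $S\subset\R^2$ be a bounded Lipschitz domain, let $\omega\subset S$ be a finite, possibly empty, union of Lipschitz domains, and let $2<\beta<4$.
\begin{itemize}
\item[(i)] With respect to \eqref{eq:conv}, the functionals $\Ical_h$ $\Gamma$-converge to
\[
\Ical(v):=\begin{cases}\displaystyle\frac1{24}\int_SQ_2(\nabla^2v)\,dx&\text{if }v\in\Acal_\omega,\\[1ex]\infty&\text{otherwise.}\end{cases}
\]
\item[(ii)] If $\sup_h\Ical_h(y_h)<\infty$, then there are rigid motions $g_h$ such that $g_h\circ y_h\to v\in\Acal_\omega$ along a subsequence. If $\omega\ne\emptyset$, one can take $g_h=\Id$.
\end{itemize}
\end{theorem}

\begin{remark}[Holes and clamped edges]
a) If $S$ is simply connected, $\Acal_\emptyset$ is the set of all $v\in W^{2,2}(S)$ with $\det\nabla^2v=0$, see \cite{FJM06}. Each hole adds three scalar conditions, namely the vanishing of the period in \eqref{eq:K}. Example~\ref{ex:cone} shows that these are not automatic.

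b) Suppose that the plate is clamped along arcs of $\partial S$, and that attaching Lipschitz collars along these arcs produces a Lipschitz domain. Extending deformations by $(x,hx_3)$ reduces this case to Theorem~\ref{th:main}, with $\omega$ the union of the collars.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textit{Step 1: Compactness.} We use the following result of \cite{FJM06}, which holds on every bounded Lipschitz domain. If $\sup_h\Ical_h(y_h)<\infty$, there are rigid motions $g_h$ such that, along a subsequence,
\[
g_h\circ\bar y_h=(x+\e^2u_h,\e v_h),\qquad u_h\rightharpoonup\tilde u,\quad v_h\to\tilde v\quad\text{in }W^{1,2}.
\]
Moreover, $\tilde v\in W^{2,2}(S)$, the pair $(\tilde u,\tilde v)$ satisfies \eqref{eq:constraint}, and
\begin{equation}\label{eq:lower}
\liminf_{h\to0}\Ical_h(y_h)\ge\frac1{24}\int_SQ_2(\nabla^2\tilde v)\,dx.
\end{equation}
This gives (ii) for $\omega=\emptyset$. With $R_h$ the rotation part of $g_h$, we have
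\begin{equation}\label{eq:rigid}
R_h(\bar y_h-\iota)=(g_h\circ\bar y_h-\iota)-(g_h\circ\iota-\iota).
\end{equation}
If $\omega\ne\emptyset$, then $(u_h,v_h)$ agrees on $\omega$ with the affine pair that describes $g_h\circ\iota$. These pairs converge to an affine solution $(u_0,v_0)$ of \eqref{eq:constraint} that equals $(\tilde u,\tilde v)$ on $\omega$. In particular $R_h\to\Id$, and \eqref{eq:rigid} gives $y_h\to\tilde v-v_0$. This limit lies in $\Acal_\omega$ by \eqref{eq:affine}.

\smallskip
\textit{Step 2: Lower bound.} Let $y_h\to v$. We may assume that $\Ical_h(y_h)$ has a finite limit, and we apply Step~1. If $\omega\ne\emptyset$, then $v=\tilde v-v_0$. If $\omega=\emptyset$, then \eqref{eq:rigid} shows that the affine maps $\e^{-1}(g_h\circ\iota-\iota)$ are bounded. Hence $R_h\to\Id$, and these maps converge to $(\tilde v-v)e_3$. In both cases $\tilde v-v$ is affine and $v\in\Acal_\omega$, so \eqref{eq:lower} is the required bound.

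\smallskip
\textit{Step 3: Recovery sequence.} Let $v\in\Acal_\omega$, and take $y_\e$ and $w_\e$ from Proposition~\ref{prop:matching}. Let $\nu_\e$ be the normal of $y_\e$, and set $n_\e:=(\nu_\e-e_3)/\e$ and
\[
R_\e:=(\nabla y_\e\,|\,\nu_\e)=\Id+\e(\nabla w_\e\,|\,n_\e)\in SO(3).
\]
We have $n_\e=\partial_1w_\e\times\partial_2y_\e+e_1\times\partial_2w_\e$ and $\nabla n_\e=-\nabla y_\e\,A_\e$, so $n_\e\to(-\nabla v,0)$ in $W^{1,2}$. Using bounded linear extension operators, we regard $w_\e$ and $n_\e$ as convergent families in $W^{2,2}(\R^2;\R^3)$ and $W^{1,2}(\R^2;\R^3)$.

Choose a smooth cut-off $\zeta_h$ that vanishes within distance $h$ of $\omega$, equals $1$ beyond distance $2h$, and satisfies $|\nabla^k\zeta_h|\le Ch^{-k}$ for $k\le2$. If $\omega=\emptyset$, take $\zeta_h=1$. The $2h$-neighborhood $\omega_{2h}$ of $\omega$ is covered by disks of radius $3h$ with centers in $\omega$ and bounded overlap. The functions $w_\e$ and $n_\e$ vanish on a fixed proportion of each disk, so Poincar\'e's inequality gives
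\[
\int_{\omega_{2h}}\frac{|w_\e|^2}{h^4}+\frac{|\nabla w_\e|^2+|n_\e|^2}{h^2}\,dx\le C\int_{\omega_{3h}\setminus\omega}|\nabla^2w_\e|^2+|\nabla n_\e|^2\,dx\to0.
\]
Thus $M_h:=(\nabla(\zeta_hw_\e)\,|\,\zeta_hn_\e)$ has the same limit in $W^{1,2}(\R^2)$ as $(\nabla w_\e\,|\,n_\e)$, and
\begin{equation}\label{eq:M}
\|\Id+\e M_h-R_\e\|_{L^2(S)}=o(h\e).
\end{equation}

Let $\varphi_h$ be a standard even mollifier supported in the disk of radius $h$. The operators $f\mapsto h^{-1}(\varphi_h*f-f)$ are uniformly bounded from $W^{1,2}$ to $L^2$ and converge strongly to zero. Therefore $\|\varphi_h*M_h-M_h\|_{L^2}=o(h)$. For $d\in C_c^\infty(S\setminus\overline\omega;\R^3)$, define
\[
y_h(x,x_3):=(x,hx_3)+\e\Big(\varphi_h*(\zeta_hw_\e)+hx_3\,\varphi_h*(\zeta_hn_\e)+\tfrac12h^2x_3^2\,d\Big).
\]
This map is clamped on $\omega$, and $y_h\to v$. Its rescaled gradient is
\begin{equation}\label{eq:grad}
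\nabla_hy_h=\Id+\e\,\varphi_h*M_h+h\e x_3\big(\varphi_h*\nabla(\zeta_hn_\e)\,|\,d\big)+O(h^2\e).
\end{equation}
It follows that $\nabla_hy_h=R_\e+h\e H_h$, where
\[
H_h\to H:=x_3\big(-(\nabla^2v)^*+d\otimes e_3\big)\quad\text{in }L^2(\Omega).
\]

We also need uniform closeness to $SO(3)$, which we obtain by the averaging argument of Schoen and Uhlenbeck \cite{SU83}. For $x\in S$, the disk $B_h(x)$ satisfies $|S\cap B_h(x)|\ge h^2/C$. So Poincar\'e's inequality and \eqref{eq:M} give
\begin{align*}
\dist^2\big(\Id+\e\,\varphi_h*M_h(x),SO(3)\big)&\le\frac C{h^2}\int_{S\cap B_h(x)}|\Id+\e\,\varphi_h*M_h(x)-R_\e(z)|^2\,dz\\
&\le C\e^2\|\nabla M_h\|_{L^2}^2+o(\e^2).
\end{align*}
Since $h\|\varphi_h*f\|_{L^\infty}\le C\|f\|_{L^2}$, the remaining terms in \eqref{eq:grad} are uniformly $O(\e)$. Hence $\dist(\nabla_hy_h,SO(3))\le C\e$ in $\Omega$, and for small $h$,
\[
W(\nabla_hy_h)=W(\Id+h\e R_\e^TH_h)\le C\dist^2(\nabla_hy_h,SO(3))\le Ch^\beta|H_h|^2.
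\]
Every subsequence has a further subsequence along which $R_\e^TH_h\to H$ a.e. Taylor's formula and Vitali's theorem now yield
\[
\lim_{h\to0}\Ical_h(y_h)=\frac12\int_\Omega Q_3(H)\,dx\,dx_3=\frac1{24}\int_SQ_3\big(-(\nabla^2v)^*+d\otimes e_3\big)\,dx.
\]
The pointwise minimizing $d$ depends linearly on $\nabla^2v$. It thus lies in $L^2(S;\R^3)$ and vanishes a.e.\ on $S\cap\overline\omega$, so it is an $L^2$-limit of functions in $C_c^\infty(S\setminus\overline\omega;\R^3)$. A diagonal sequence satisfies $y_h\to v$ and $\Ical_h(y_h)\to\Ical(v)$.
\end{proof}

We close with the consequence for a supported plate under a vertical body force of order $h^{\beta/2+1}$.

\begin{corollary}[Convergence of minimizers]
Let $\omega\ne\emptyset$ and $f\in L^2(S)$, and set
\[
\mathcal J_h(y):=\Ical_h(y)-\frac1\e\int_Sf\,\bar y\cdot e_3\,dx.
\]
If $\mathcal J_h(y_h)-\inf\mathcal J_h\to0$, then a subsequence of $y_h$ converges in the sense of \eqref{eq:conv} to a minimizer of $v\mapsto\Ical(v)-\int_Sfv\,dx$. Moreover, $\inf\mathcal J_h$ converges to the minimum of this functional.
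\end{corollary}

\begin{proof}
Let $\Ical_h(y)<\infty$. The rigidity estimate for thin domains \cite{FJM02,FJM06} provides $R\in SO(3)$ with
\[
\int_\Omega|\nabla_hy-R|^2\le Ch^{-2}\int_\Omega\dist^2(\nabla_hy,SO(3))\le C\e^2\,\Ical_h(y).
\]
Since $\nabla_hy=\Id$ over $\omega$, we may replace $R$ by $\Id$ after enlarging $C$. Poincar\'e's inequality then gives $\mathcal J_h\ge\Ical_h-C\sqrt{\Ical_h}$. As $\inf\mathcal J_h\le0$, the energies $\Ical_h(y_h)$ are bounded. The force term is continuous under \eqref{eq:conv}, so the claim follows from Theorem~\ref{th:main}.
\end{proof}

\end{document}
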